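\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PT}{\mathbf T}
\newcommand{\ST}{\widetilde{\mathbf T}}
\newcommand{\Ie}{I^+_{\mathrm{elem}}}
\newcommand{\Iinf}{\underline I^+}
\newcommand{\Isup}{\overline I^+}
\newcommand{\rinf}{\underline{\mathrm r}}
\newcommand{\rsup}{\overline{\mathrm r}}
\newcommand{\LD}{\mathrm{LD}^+}
\newcommand{\Bd}{\mathrm{Bd}}
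\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\base}[1]{\mathrm e_{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\nm}[1]{\|#1\|}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Large deviations at speed $n^d$ for the first-passage metric\\ under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-passage percolation on $\Z^d$, $d\ge2$, with nonnegative weights $\tau_e$. We prove that the rescaled passage time in a box satisfies a large deviation principle (LDP) at speed $n^d$ for the uniform distance, with a good rate function, if and only if
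$\int_1^\infty s^{-1-d/(d-1)}\log\E[e^{s\tau_e}]\,ds<\infty$.
The rate function is the integral of a local cost. Verges had proved this LDP for weights bounded away from $0$ and $\infty$. For the $L^1$ distance, we show that the necessary and sufficient condition is the existence of one exponential moment. As an application, for every weight distribution, the upper tail of the point-to-point passage time has a rate at speed $n^d$. This rate is convex and is given by a capacity.
\end{abstract}

\section{Introduction}

\subsection{Background and aims}

\paragraph{First passage percolation.}
Fix $d\ge2$, and give the nearest-neighbour edges $e$ of $\Z^d$ independent weights $\tau_e$ with a common law $\nu$ on $[0,\infty)$. We call $a$ and $b$ the endpoints of the support of $\nu$, and assume only that $0\le a<b\le\infty$. The time of a lattice path is the sum of its weights. The passage time $\PT_A(v,w)$ is the infimum of the times of the paths from $v$ to $w$ inside $A$, and $\PT=\PT_{\Z^d}$. For integrable weights, $\PT(0,\fl{nx})/n$ converges in $L^1$ to the time constant $\mu(x)$. The function $\mu$ is either a norm or identically zero \cite{ADH}.

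For bounded weights, Kesten \cite{Kes} found that upper deviations from $\mu$ have a cost of order $n^d$. Basu, Ganguly and Sly \cite{BGS} proved that
\begin{equation}\label{eq:pp}
\lim_{n\to\infty}-n^{-d}\log\Pb\big(\PT(0,\fl{nx})\ge n\zeta\big)
\end{equation}
exists when $d=2$ and $\nu$ has a continuous density on $[0,b]$. Verges \cite{V24} then considered the whole metric. For $b<\infty$ he expressed the cost of staying above a given pseudometric as an integral. For $0<a<b<\infty$ he proved a full large deviation principle (LDP). He also obtained \eqref{eq:pp} for bounded laws with $\nu(\{0\})<p_c$, where $p_c$ is the bond percolation threshold, and later \cite{V26} for bounded laws with $\nu(\{0\})>p_c$.

For unbounded weights the speed may be smaller than $n^d$. Cranston, Gauthier and Mountford \cite{CGM} showed that if $\nu((t,\infty))=\exp(-t^df(t))$ with $f$ increasing, then the speed is $n^d$ exactly when $\sum_kf(2^k)^{-1/(d-1)}<\infty$. Cosco and Nakajima \cite{CN} found the speed and the rate for tails $\exp(-\alpha t^r)$ with $r\le d$. Both \cite{BGS} and \cite{CN} expect the limit \eqref{eq:pp} to exist for light enough unbounded tails.

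This article has three aims:
\begin{itemize}
\item to remove both restrictions $a>0$ and $b<\infty$ from the LDP of \cite{V24}, and to find exactly the laws for which it holds;
\item to show that for heavier tails an LDP survives in the $L^1$ topology, again under a necessary and sufficient condition;
\item to establish \eqref{eq:pp} for every law.
\end{itemize}

\subsection{Framework}

\paragraph{Tail assumptions.}
Let $\Lambda(s)=\log\E[e^{s\tau_e}]$. We use three conditions, each stronger than the previous one:
\begin{align}
&\Lambda(s)<\infty\ \text{ for some }s>0,\tag{Exp}\label{Exp}\\
&\Lambda(s)<\infty\ \text{ for all }s>0,\tag{AllExp}\label{All}\\
&\int_1^\infty\frac{\Lambda(s)}{s^{1+d/(d-1)}}\,ds<\infty.\tag{Int}\label{Int}
\end{align}
Condition \eqref{Int} holds for bounded laws, for tails $\exp(-t^r)$ with $r>d$, and for tails $\exp(-t^d\log^\beta t)$ with $\beta>d-1$. It imposes no regularity on the tail and no condition near $0$.

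\paragraph{The rescaled random metric.}
Let $X=[0,1]^d$, $V_n=\{0,\dots,n\}^d$ and $\PT_n=\PT_{V_n}$. We study
\[
\ST_n(x,y)=\tfrac1n\PT_n(\fl{nx},\fl{ny}),\qquad x,y\in X.
\]
It is a random element of the space $\cD$ of bounded Borel pseudometrics on $X$, which we equip with the uniform distance. When $b<\infty$, it is within $2bd/n$ of the interpolated metric used in \cite{V24}.

\paragraph{The limit space.}
We write $\nm\cdot$ for the $\ell^1$ norm of $\R^d$. With unbounded weights the limits need not be Lipschitz, so we use Sobolev regularity in the sense of Reshetnyak \cite{Res}. Fix an enumeration $(x_j)_{j\ge1}$ of the rational points of $X$.

\begin{Definition}
A continuous $D\in\cD$ is \emph{Sobolev} if the functions $f_j=D(x_j,\cdot)$ belong to $W^{1,1}(X)$ and $\sup_j\nm{\nabla f_j}$ is integrable. Its \emph{gradient} is the seminorm defined for almost every $z$ by
$(\grad D)_z(u)=\sup_j|\langle\nabla f_j(z),u\rangle|$.
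\end{Definition}

Lipschitz pseudometrics are Sobolev. For them $\grad D$ is the metric differential used in \cite{V24}; see \cite{AK}.

\begin{Definition}\label{def:length}
We denote by $\cD_a^*$ the set of continuous $D\in\cD$ such that, for all $x,y\in X$:
\begin{enumerate}[(i)]
\item $D(x,y)\ge a\nm{x-y}$;
\item for every $\eps>0$ there are points $x=z_0,\dots,z_r=y$ of $X$ with $\nm{z_i-z_{i-1}}\le\eps$ for all $i$ and $\sum_iD(z_{i-1},z_i)\le D(x,y)+\eps$.
\end{enumerate}
\end{Definition}

Condition (ii) replaces the existence of geodesics required in \cite{V24}. When $a=0$, it puts no bound on the Euclidean length of the chains.

\paragraph{Large deviations.}
For a sequence of events we set
\[
\rinf(\cA_n)=\liminf_{n\to\infty}-n^{-d}\log\Pb(\cA_n),\qquad
\rsup(\cA_n)=\limsup_{n\to\infty}-n^{-d}\log\Pb(\cA_n).
\]
Random elements $Z_n$ of a metric space satisfy the \emph{LDP at speed $n^d$} with a lower semicontinuous rate function $J$ if $\rsup(Z_n\in U)\le\inf_UJ$ for open $U$, and $\rinf(Z_n\in S)\ge\inf_SJ$ for closed $S$. The rate function is \emph{good} if its sublevel sets are compact. The \emph{local rates} of $(Z_n)$ are
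\[
\underline J(z)=\lim_{\eps\to0}\rinf\big(\dist(Z_n,z)\le\eps\big),\qquad
\overline J(z)=\lim_{\eps\to0}\rsup\big(\dist(Z_n,z)\le\eps\big).
\]

\subsection{Main theorems}

\paragraph{One-sided large deviation principle.}
For $D\in\cD$, let $\LD_n(D,\eps)$ be the event that $\ST_n\ge D-\eps$ on $X^2$. Put
\[
\Iinf(D)=\lim_{\eps\to0}\rinf\big(\LD_n(D,\eps)\big),\qquad
\Isup(D)=\lim_{\eps\to0}\rsup\big(\LD_n(D,\eps)\big).
\]
Both functions are nondecreasing, and lower semicontinuous for the uniform distance. For a seminorm $g$, write $d_g(x,y)=g(x-y)$. We will see that $\Iinf(d_g)=\Isup(d_g)$ for every law, and we call this number $\Ie(g)$, as in \cite{V24}. Define
\[
I^+(D)=\int_X\Ie\big((\grad D)_z\big)\,dz\quad\text{if $D$ is Sobolev},\qquad I^+(D)=\infty\quad\text{otherwise.}
\]

\begin{Theorem}\label{thm:one}
Assume \eqref{All}. Then $\Iinf(D)=\Isup(D)=I^+(D)$ for every continuous $D\in\cD$. Moreover, $I^+(D)=0$ if and only if $D\le d_\mu$.
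\end{Theorem}

\paragraph{Large deviation principle for the uniform distance.}
Let $I(D)=I^+(D)$ if $D\in\cD_a^*$, and $I(D)=\infty$ otherwise. Our main result is the following.

\begin{Theorem}\label{thm:main}
The sequence $(\ST_n)$ satisfies an LDP at speed $n^d$ in $\cD$ with a good rate function if and only if \eqref{Int} holds. In that case the rate function is $I$.
\end{Theorem}

The case $0<a<b<\infty$ is \cite[Theorem~1.5]{V24}. Theorem~\ref{thm:main} covers every bounded law, whatever its mass near $0$, as well as unbounded laws.

\paragraph{Large deviation principle for the $L^1$ distance.}
When \eqref{Int} fails, a single point can be cut off from the rest of the box at negligible cost. The $L^1$ distance does not see this. For $D\in L^1(X^2)$, define
\[
\hat I(D)=\lim_{\eps\to0}\ \inf\big\{I(D'):D'\in\cD\text{ Lipschitz},\ \nm{D'-D}_{L^1}\le\eps\big\}.
\]

\begin{Theorem}\label{thm:L1}
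The sequence $(\ST_n)$ satisfies an LDP at speed $n^d$ in $L^1(X^2)$ with a good rate function if and only if \eqref{Exp} holds. In that case the rate function is $\hat I$.
\end{Theorem}

\subsection{Applications}

\paragraph{Point-to-point passage time.}
For $p\in\R^d$, let $W(p)$ be the value of $\Ie$ at the seminorm $u\mapsto|\langle p,u\rangle|$. For $x\ne0$ and $\zeta\ge0$, define
\[
\Capa_x(\zeta)=\inf\int_{\R^d}W(\nabla f(z))\,dz.
\]
The infimum is over the continuous $f\in W^{1,1}_{\mathrm{loc}}(\R^d)$ that are constant outside a compact set and satisfy $f(x)-f(0)=\zeta$.

\begin{Corollary}\label{cor:pp}
For every law $\nu$, every $x\ne0$ and every $0<\zeta<b\nm x$,
\[
\lim_{n\to\infty}-n^{-d}\log\Pb\big(\PT(0,\fl{nx})\ge n\zeta\big)=\Capa_x(\zeta)<\infty.
\]
Moreover:
\begin{enumerate}[(i)]
\item The functions $W$ and $\Capa_x$ are convex.
\item If \eqref{Int} holds, then $\Capa_x(\zeta)>0$ if and only if $\zeta>\mu(x)$.
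\item If \eqref{Int} fails, then $\Capa_x(\zeta)=0$.
\end{enumerate}
\end{Corollary}

This confirms the expectation of \cite{BGS,CN} and extends the criterion of \cite{CGM} to arbitrary tails. It also covers the critical case $\nu(\{0\})=p_c$.

\subsection{Sketch of the proof}

Section~\ref{sec:elem} constructs $\Ie$ and bounds it on both sides by multiples of one convex function, up to an additive constant. These bounds take over the role of the assumption $b<\infty$.

Section~\ref{sec:one} proves Theorem~\ref{thm:one}. We approximate a pseudometric by distances $|F(x)-F(y)|$, where $F$ takes values in some $\R^M$. The convex bounds then allow us to mollify $F$.

Section~\ref{sec:top} shows that \eqref{Int} is the condition for equicontinuity at speed $n^d$, and describes the limit points of $\ST_n$.

Section~\ref{sec:LDP} proves Theorem~\ref{thm:main}. To pass from $\ST_n\gtrsim D$ to $\ST_n\approx D$, we walk along an approximate geodesic of $D$ and lower an edge whenever the passage time from the starting point is behind schedule. This rule creates no significant shortcut (Lemma~\ref{lem:greedy}). The proof needs no bound on the length of geodesics, so $a=0$ is allowed.

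Section~\ref{sec:L1} proves Theorem~\ref{thm:L1}. We reproduce a configuration at a much larger scale for the same cost. Blocks with moderate weights are homogenized, and the other blocks are dilated as they are.

Section~\ref{sec:pp} proves Corollary~\ref{cor:pp}.

\subsection{Open questions and related works}

\paragraph{Origin of the methods.}
The elementary cost, the use of heavy corridors (Lemma~\ref{lem:corridor}), the blow-up in Section~\ref{sec:lower}, and the plan of planting fast ``highways'' come from \cite{V24}. Comparing scales by dilation goes back to \cite{BGS} and, for crossing times under \eqref{Exp}, to Chow and Zhang \cite{CZ}. Radial barriers and averages over random paths appear in \cite{CGM,CN}. Condition \eqref{Int} has the form of the criterion for continuity of Orlicz--Sobolev functions \cite{Cia}, and Lemma~\ref{lem:equi} is a discrete version of Morrey's argument. Cell problems with boundary conditions, convex growth bounds and multiplication by a factor $\theta<1$ are standard in homogenization \cite{AHM,DG}. The pigeonhole argument in Section~\ref{sec:coarse} is a variant of De Giorgi's averaging trick.

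\paragraph{The rate function in $L^1$.}
We describe $\hat I$ only as a lower semicontinuous envelope. We do not have an explicit formula for it when \eqref{Int} fails.

\paragraph{Other speeds.}
Deviations below $\mu$ have zero cost at speed $n^d$; they are studied at speed $n$ in \cite{V24b}. When \eqref{Int} fails, the results of \cite{CN} suggest further LDPs for the uniform distance at intermediate speeds. We do not address them.

\subsection{Notations}

We write $(\base i)$ for the canonical basis of $\R^d$, $|\cdot|$ for the supremum norm on any $\R^M$, and $E_n$ for the set of edges of $V_n$. The letter $C$ denotes constants that depend only on $d$ and $\nu$. For a seminorm $g$ we set $N(g)=\max_ig(\base i)$, so that $g\le N(g)\nm\cdot$. For $F:X\to\R^M$ we set $d_F(x,y)=|F(x)-F(y)|$. If $D$ is continuous, checking $\LD_n(D,\eps)$ only on the grid $V_n/n$ changes $\eps$ by $o(1)$, and we use this freely.

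\paragraph{Classical tools.}
We use the FKG inequality for product measures, Cram\'er's bound and the contraction principle \cite{DZ}. Under \eqref{Exp} we use the shape theorem: $|\PT(0,v)-\mu(v)|=o(\nm v)$ almost surely \cite[Chapter~2]{ADH}. We also use two facts on functions of bounded variation \cite[Theorems~3.23 and~3.83]{AFP}. Bounded subsets of $BV(X;\R^M)$ are relatively compact in $L^1$. And if $G\in BV$ and $\nabla G$ is the density of the absolutely continuous part of its derivative, then for almost every $z$,
\begin{equation}\label{eq:CZ}
\int_{|y-z|\le r}|G(y)-G(z)-\nabla G(z)(y-z)|\,dy=o(r^{d+1})\qquad(r\to0).
\end{equation}

\section{The elementary rate function}\label{sec:elem}

For $s,t\ge0$, define
\[
\psi(t)=-\log\nu([t,\infty)),\qquad
\psi^*(s)=\sup_{t\ge0}\big(st-\psi(t)\big),\qquad
\Psi(t)=\sup_{s\ge0}\big(st-\psi^*(s)\big).
\]
The function $\Psi$ is the lower semicontinuous convex envelope of $\psi$. It is nondecreasing, vanishes at $0$, is finite on $[0,b)$ and is infinite on $(b,\infty)$. This section proves the next two propositions.

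\begin{Proposition}\label{prop:elem}
For every law $\nu$ and every seminorm $g$, we have $\Iinf(d_g)=\Isup(d_g)=:\Ie(g)$. The function $\Ie$ is nondecreasing and lower semicontinuous, it is continuous on $\{N<b\}$, and
\begin{equation}\label{eq:growth}
\frac12\sum_{i=1}^d\Psi(g(\base i))-d\log2\ \le\ \Ie(g)\ \le\ \sum_{i=1}^d\Psi(g(\base i)).
\end{equation}
\end{Proposition}

\begin{Proposition}\label{prop:zero}
Under \eqref{Exp}, $\Ie(g)=0$ if and only if $g\le\mu$.
\end{Proposition}

\subsection{The cost of large weights}

We have $\Pb(\psi(\tau_e)\ge u)\le e^{-u}$ for all $u\ge0$. Hence
\begin{equation}\label{eq:mom}
\E\big[e^{\theta\psi(\tau_e)}\big]\le(1-\theta)^{-1},\qquad0<\theta<1.
\end{equation}
Let $H_n=n^{-d}\sum_{e\in E_n}\psi(\tau_e)$. Taking $\theta=1/2$ gives
\begin{equation}\label{eq:H}
\rinf(H_n\ge L)\ge L/2-d\log2.
\end{equation}
Markov's inequality, and the bound $2s\tau_e\le\psi^*(2s)+\psi(\tau_e)$ combined with \eqref{eq:mom}, give
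\[
\psi^*(s)\le\Lambda(s)\le\tfrac12\psi^*(2s)+\log2.
\]
So $\Lambda$ may be replaced by $\psi^*$ in our three assumptions. We record the consequences.
\begin{itemize}
\item Under \eqref{Exp}, $n^{-d}\sum_{e\in E_n}\tau_e\le C(1+H_n)$. If \eqref{Exp} fails, then $\Psi=0$.
\item Under \eqref{All}, $\Psi(t)/t\to\infty$.
\item Under \eqref{Int}, monotonicity gives $\psi^*(s)\le Cs^{d/(d-1)}$ for $s\ge1$. Hence $\Psi(t)\ge t^d/C$ for large $t$.
\end{itemize}
Finally, the substitution $s=\lambda r^{1-d}$ shows that for any $\lambda,\delta>0$,
\begin{equation}\label{eq:radial}
\eqref{Int}\iff\int_0^\delta r^{d-1}\psi^*(\lambda r^{1-d})\,dr<\infty.
\end{equation}

\subsection{Existence and continuity}

Let $\Bd_\ell(g)$ be the event that $\PT_\ell(v,w)\ge g(v-w)$ for all $v,w$ in the boundary $\partial V_\ell$ of the cube. This event allows no error, so its translates can be glued.

\begin{Lemma}\label{lem:corridor}
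Let $N(g)\le c_0<c<b$, $0<\delta<1/2$ and $\eta=(c-c_0)\delta/d$. For all $\ell\ge1/\delta$,
\[
\Pb\big(\Bd_\ell(g+\eta\nm\cdot)\big)\ge\Pb\big(\LD_\ell(d_g,d\eta)\big)\exp\big(-C\delta\psi(c)\ell^d\big).
\]
\end{Lemma}

\begin{proof}
Call a vertex \emph{deep} if it is at distance at least $\delta\ell$ from $\partial V_\ell$. At most $C\delta\ell^d$ edges have an endpoint that is not deep. Suppose that all of them have weight at least $c$ and that $\LD_\ell(d_g,d\eta)$ occurs. By the FKG inequality, it suffices to show that $\Bd_\ell(g+\eta\nm\cdot)$ then occurs.

Take a path between $v,w\in\partial V_\ell$. If it has no deep vertex, its time is at least $c\nm{v-w}\ge g(v-w)+\eta\nm{v-w}$. Otherwise let $v'$ and $w'$ be its first and last deep vertices. Its time is at least
\[
c\nm{v-v'}+g(v'-w')-d\eta\ell+c\nm{w'-w}\ge g(v-w)+2(c-c_0)\delta\ell-d\eta\ell=g(v-w)+d\eta\ell.
\]
This is enough, since $\nm{v-w}\le d\ell$.
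\end{proof}

\begin{Lemma}\label{lem:glue}
Fix $\ell$ and a Lipschitz $D\in\cD$. Let $n$ be a multiple of $\ell$. Suppose that each tile $Q=\ell k+V_\ell\subseteq V_n$, $k\in\Z^d$, satisfies $\PT_Q(v,w)\ge nD(v/n,w/n)$ for all $v,w\in\partial Q$. Then $\ST_m\ge D-O(1/n)$ for all $n-\ell\le m\le n$.
\end{Lemma}

\begin{proof}
Cut a path at its visits to the boundaries of the tiles. Every piece except the first and the last joins two boundary points of one tile inside that tile. The first and last pieces stay in one tile, whose $D$-diameter after rescaling is $O(1/n)$. The triangle inequality gives the case $m=n$. The other cases follow from $\PT_m\ge\PT_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elem}]
\emph{Lower bound in \eqref{eq:growth}.} On $\LD_n(d_g,\eps)$, each lattice line crossing $V_n$ in direction $i$ has time at least $n(g(\base i)-\eps)$. Jensen's inequality gives $H_n\ge\sum_i\Psi((g(\base i)-\eps)_+)$. By \eqref{eq:H} and the lower semicontinuity of $\Psi$, the lower bound holds for $\Iinf(d_g)$.

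\emph{Upper bound in \eqref{eq:growth}.} Write $g(\base i)=\lambda_it_i+(1-\lambda_i)t_i'$ with $t_i,t_i'\ge0$ and $\lambda_i\in[0,1]$. Set $h_i(k)=t_i$ if $\fl{\lambda_i(k+1)}>\fl{\lambda_ik}$, and $h_i(k)=t_i'$ otherwise. If every edge $\{v,v+\base i\}$ has weight at least $h_i(v_i)$, then
\[
\PT_n(v,w)\ge\sum_ig(\base i)|v_i-w_i|-O(1)\ge g(v-w)-O(1).
\]
Hence $\Isup(d_g)\le\sum_i(\lambda_i\psi(t_i)+(1-\lambda_i)\psi(t_i'))$. Optimizing gives $\Isup(d_g)\le\sum_i\Psi_0(g(\base i))$, where $\Psi_0$ is the convex envelope of $\psi$. Since $\Psi_0$ is nondecreasing, $\Psi_0(\theta t)\le\Psi(t)$ for $\theta<1$. Apply the bound to $\theta g$ and let $\theta\to1$, using the lower semicontinuity of $\Isup$.

\emph{Existence and continuity.} Suppose $N(g)<b$, and take $c_0,c,\delta,\eta$ as in Lemma~\ref{lem:corridor}. By Lemma~\ref{lem:glue} and the FKG inequality, for every $\ell$,
\[
\Isup(d_{g+\eta\nm\cdot})\le-\ell^{-d}\log\Pb\big(\Bd_\ell(g+\eta\nm\cdot)\big).
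\]
Lemma~\ref{lem:corridor} then gives $\Isup(d_{g+\eta\nm\cdot})\le\Iinf(d_g)+C\delta\psi(c)$. Letting $\delta\to0$ proves both $\Isup(d_g)=\Iinf(d_g)$ and upper semicontinuity at $g$. If $N(g)=b$, both quantities equal $\sup_{\theta<1}\Ie(\theta g)$, by monotonicity and lower semicontinuity. If $N(g)>b$, both are infinite.
\end{proof}

\subsection{Zeros of the elementary rate function}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We have $\PT_n(v,w)\ge\PT(v',w)-\PT(v',v)$ for any $v'$. Let $v'$ range over $\fl{nZ}$, where $Z$ is a fine finite net of $X$, and apply the shape theorem around these points. This gives $\Pb(\LD_n(d_\mu,\eps))\to1$, so $\Ie(\mu)=0$.

Conversely, suppose that $g(u)>\mu(u)$ for some $u$, which we may take in $\Z^d$. Replace $u$ by a large multiple and then take $k$ large. The variables $\xi_v=\PT_{v+[-k,k]^d}(v,v+u)$ then satisfy $\E\xi_v<g(u)$. The box $V'=\{k,\dots,n-k\}^d$ splits into $O(n^{d-1})$ arithmetic progressions with step $u$. Summing along each of them shows that, on $\LD_n(d_g,\eps)$,
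\[
\sum_{v\in V'}\xi_v\ge g(u)\#V'-O(\eps n^d).
\]
The $\xi_v$ have an exponential moment and split into $(2k+1)^d$ i.i.d.\ families. For small $\eps$, Cram\'er's bound gives $\rinf(\LD_n(d_g,\eps))>0$.
\end{proof}

\section{One-sided large deviation principle}\label{sec:one}

For $F\in BV(X;\R^M)$, define
\[
g^F_z(u)=|\nabla F(z)u|,\qquad
\cE(F)=\int_X\Ie(g_z^F)\,dz,\qquad
\Psi_F=\sum_{i=1}^d\Psi(|\partial_iF|).
\]
By \eqref{eq:growth}, $\frac12\Psi_F-d\log2\le\Ie(g^F)\le\Psi_F$.

We call $\Phi:X\to\R^M$ an \emph{$n$-potential} if it is multilinear on each cell of the grid $V_n/n$ and satisfies $n|\Phi(v/n)-\Phi(w/n)|\le\tau_e$ for every edge $e=\{v,w\}\in E_n$. For $e=\{v,v+\base i\}$, put
\[
\lambda_e(z)=\mathbf 1_{\{v_i<nz_i<v_i+1\}}\prod_{j\ne i}(1-|nz_j-v_j|)_+.
\]
Then $\int_X\lambda_e\le n^{-d}$, and the $\lambda_e$ with $e$ in direction $i$ add up to $1$ almost everywhere. For an $n$-potential, $|\partial_i\Phi|$ is at most the sum of $\lambda_e\tau_e$ over these edges. Jensen's inequality gives
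\begin{equation}\label{eq:jensen}
\Psi_\Phi\le\sum_{e\in E_n}\lambda_e\,\psi(\tau_e),\qquad\text{hence}\qquad\int_X\Psi_\Phi\le H_n.
\end{equation}
Let $\Pot_n(G,\delta)$ be the event that some $n$-potential $\Phi$ satisfies $\nm{\Phi-G}_{L^1}\le\delta$. The next two propositions hold for every law. They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{Proposition}\label{prop:UB}
Let $F\in W^{1,1}(X;\R^M)$ be continuous and let $\beta,\eps>0$. There is $b'<\infty$ such that
\[
\rsup\Big(\LD_n(d_F,\eps)\cap\big\{\max_{e\in E_n}\tau_e\le b'\big\}\Big)\le\cE(F)+\beta.
\]
If $F$ is $c_0$-Lipschitz, then $b'$ can be chosen to depend only on $c_0$, $\beta$, $d$ and $\nu$.
\end{Proposition}

\begin{Proposition}\label{prop:LB}
For all $G\in BV(X;\R^M)$, we have $\lim_{\delta\to0}\rinf(\Pot_n(G,\delta))\ge\cE(G)$.
\end{Proposition}

For a continuous $D\in\cD$, let $F^M=(D(x_j,\cdot))_{j\le M}$. Then $d_{F^M}$ increases to $D$ uniformly. If $D$ is Sobolev, then $\cE(F^M)$ increases to $I^+(D)$, because $\Ie$ is nondecreasing and lower semicontinuous.

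\begin{Corollary}\label{cor:one}
For every law, $\Iinf(d_F)=\Isup(d_F)=\cE(F)$ for all continuous $F\in W^{1,1}(X;\R^M)$. Moreover, $\Iinf(D)=\Isup(D)=I^+(D)$ for all Sobolev $D$.
\end{Corollary}

\begin{proof}
For any continuous $F$, the formula
\begin{equation}\label{eq:infconv}
\Phi_j(v/n)=\min_{w\in V_n}\big(F_j(w/n)+\PT_n(w,v)/n\big)
\end{equation}
defines an $n$-potential. On $\LD_n(d_F,\eps)$ it satisfies $\nm{\Phi-F}_\infty\le\eps+o(1)$. So the first statement follows from the two propositions. For the second, apply the first to $F^M$, and use that $\Iinf$ is nondecreasing and $\Isup$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For the equalities, it remains to show that a continuous $D$ with $\Iinf(D)<\infty$ is Sobolev. By \eqref{eq:H}, there is $L$ such that, for every $\eps$, the event $\LD_n(D,\eps)\cap\{H_n\le L\}$ is nonempty for infinitely many $n$. By \eqref{eq:infconv} and \eqref{eq:jensen}, each $F^M$ is a uniform limit of Lipschitz maps $\Phi$ with $\int\Psi_\Phi\le L$.

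Since $\Psi$ is superlinear, the gradients of these maps are weakly relatively compact in $L^1$. Since $\Psi$ is convex and lower semicontinuous, we get $F^M\in W^{1,1}$ and $\int\Psi_{F^M}\le L$. Letting $M\to\infty$ shows that $\sup_j\nm{\nabla f_j}$ is integrable. So $D$ is Sobolev.

By Proposition~\ref{prop:zero}, $I^+(D)=0$ if and only if $D$ is Sobolev and $\grad D\le\mu$ almost everywhere. This holds if and only if $d_{f_j}\le d_\mu$ for all $j$, that is, $D\le d_\mu$.
\end{proof}

\subsection{Upper bounding the one-sided rate function}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:UB}]
We may assume that $\cE(F)<\infty$, and it suffices to prove the bound with $6\beta$ in place of $\beta$.

\emph{Step 1: smooth maps.} Suppose that $F$ is $C^1$ and $N(g^F_z)\le c_0<b$ for all $z$. Choose $c,\delta,\eta$ as in Lemma~\ref{lem:corridor}, with $C\delta\psi(c)\le\beta$. The set $\{N\le c_0\}$ is compact and $\Ie$ is continuous on it. So it has a finite subset $\mathcal N_0$ such that each $g\in\{N\le c_0\}$ has some $g'\in\mathcal N_0$ with
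\[
g\le g'+\tfrac\eta2\nm\cdot\qquad\text{and}\qquad\Ie(g')\le\Ie(g)+\beta.
\]
By Lemma~\ref{lem:corridor}, there is $\ell$ such that
\[
-\ell^{-d}\log\Pb\big(\Bd_\ell(g'+\eta\nm\cdot)\big)\le\Ie(g')+2\beta\qquad\text{for all }g'\in\mathcal N_0.
\]
Let $\Pb'$ be the product measure whose marginal is $\nu$ conditioned on $[0,b']$. For large $b'$, these finitely many inequalities hold under $\Pb'$ with $3\beta$ in place of $2\beta$, and $-d\log\nu([0,b'])\le\beta$. These choices depend on $F$ only through $c_0$.

Let $n$ be a multiple of $\ell$. On the tile with corner $nz$, require the translate of $\Bd_\ell(g'+\eta\nm\cdot)$, where $g'$ is associated with $g_z^F$. Since $\nabla F$ is uniformly continuous, the hypothesis of Lemma~\ref{lem:glue} then holds with $D=d_F$ for large $n$. The FKG inequality for $\Pb'$ and the convergence of Riemann sums bound the rate by $\cE(F)+5\beta$.

\emph{Step 2: mollification.} In general $\Psi_F$ is integrable, so $|\partial_iF|\le b$ almost everywhere. Extend $F$ by reflections and put $F_k=\theta\rho_k*F$, where $\theta<1$ and $(\rho_k)$ is a standard sequence of mollifiers. Step~1 applies to $F_k$. By Proposition~\ref{prop:elem}, $\Ie(g^{F_k})\to\Ie(\theta g^F)\le\Ie(g^F)$ almost everywhere. Moreover
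\[
\Ie(g^{F_k})\le\Psi_{F_k}\le\rho_k*\Psi_F,
\]
and the right-hand side converges in $L^1$. Hence $\limsup_k\cE(F_k)\le\cE(F)$. Choose $\theta$ and $k$ so that $\nm{F_k-F}_\infty\le\eps/4$ and $\cE(F_k)\le\cE(F)+\beta$. This proves the bound.

For the last statement, take $b'=b$ if $b<\infty$. If $b=\infty$, note that $F_k$ is $c_0$-Lipschitz whenever $F$ is.
\end{proof}

\subsection{Lower bounding the one-sided rate function}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
For $G\in L^1$, let $\cJ(G)=\lim_{\delta\to0}\rinf(\Pot_n(G,\delta))$. This function is lower semicontinuous on $L^1$ and is unchanged when a constant is added to $G$. Also $\cJ(\theta G)\le\cJ(G)$ for $0<\theta<1$.

\emph{Step 1: linear maps.} Let $A$ be linear and $g=|A\,\cdot|$. We show that $\cJ(A)\ge\Ie(g)$. If $N(g)>b$, then $\Pot_n(A,\delta)$ has probability zero for small $\delta$, because potentials are $b$-Lipschitz. Otherwise, by considering $\theta A$, we may assume that $N(g)<b$.

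Let $\Phi$ be an $n$-potential with $\nm{\Phi-A}_{L^1}\le\delta$. Let $B$ be the set of edges with an endpoint $v$ such that $|\Phi(v/n)-Av/n|>\eps$. All norms on the space of multilinear functions on a cell are equivalent, so $\#B\le C\delta n^d/\eps$. On the grid, define
\[
\Phi_j'=\max\big(A_j-\eps,\ \min(\Phi_j,A_j+\eps)\big).
\]
Along an edge outside $B$, $\Phi'$ and $\Phi$ have the same increment. Along $e\in B$, the increment of $\Phi'$ has norm at most $\max(\tau_e,N(g))/n$. So $\Phi'$ is a potential for the weights obtained by replacing $\tau_e$ with $\max(\tau_e,N(g))$ on $B$. Since $|\Phi'-A|\le\eps$, these weights realize $\LD_n(d_g,3\eps)$ for large $n$.

For a fixed set $B$, this last property is an increasing event. By the FKG inequality, its probability is at most $e^{\psi(N(g))\#B}\,\Pb(\LD_n(d_g,3\eps))$. The number of possible sets $B$ is at most $e^{h(\delta/\eps)n^d}$, for a function $h$ tending to $0$ at $0$. Take a union bound and let $\delta\to0$. We get $\cJ(A)\ge\rinf(\LD_n(d_g,3\eps))$, and it remains to let $\eps\to0$.

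\emph{Step 2: blow-up.} For $K\ge1$ and $k\in\{0,\dots,K-1\}^d$, let $G_{K,k}(x)=KG((k+x)/K)$. Put $m=\fl{n/K}-1$. The cubes $(m+1)k+V_m$ are disjoint subsets of $V_n$. If $\Phi$ is an $n$-potential, then
\[
x\longmapsto\tfrac nm\,\Phi\big(((m+1)k+mx)/n\big)
\]
is an $m$-potential for the weights of the $k$-th cube. If $\nm{\Phi-G}_{L^1}\le\delta$, this map is within $K^{d+1}\delta+o(1)$ of $G_{K,k}$ in $L^1$. By independence,
\[
\cJ(G)\ge K^{-d}\sum_k\cJ(G_{K,k})=\int_X\cJ(G_{K,\fl{Kz}})\,dz.
\]
By \eqref{eq:CZ}, for almost every $z$, the maps $G_{K,\fl{Kz}}$ converge in $L^1$ to the linear map $\nabla G(z)$, up to additive constants. Fatou's lemma and Step~1 complete the proof.
\end{proof}

\section{Tightness and limit points}\label{sec:top}

Given events $\cA_n$, consider the sequences $\ST_{n_k}(\omega_k)$ with $n_k\to\infty$ and $\omega_k\in\cA_{n_k}$. We say that $(\cA_n)$ is \emph{tight}, for a given distance, if each such sequence has a convergent subsequence. The limits so obtained are the \emph{limit points} of $(\cA_n)$.

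\subsection{Compactness}

\begin{Lemma}\label{lem:equi}
Assume \eqref{Int}. For all $L,\eps>0$ there is $\delta>0$ such that, for large $n$, on $\{H_n\le L\}$,
\[
\nm{x-y}\le\delta\ \Longrightarrow\ \ST_n(x,y)\le\eps.
\]
In particular $(\{H_n\le L\})_n$ is tight for the uniform distance, and its limit points are continuous.
\end{Lemma}

\begin{proof}
The vertices $\fl{nx}$ and $\fl{ny}$ lie in a subcube $Q$ of $V_n$ with side $m=\lceil\delta n\rceil+1$. For $v,u\in Q$, let $\gamma_{v,u}$ be a path from $v$ to $u$ that has monotone coordinates and stays within distance $d$ of the segment $[v,u]$. Suppose that it uses a given edge $e$, at distance $k(e)$ from $v$. Then $u$ lies in a fixed cylinder with length $Cm$ and radius $Cm/(1+k(e))$. So a proportion at most $C(1+k(e))^{1-d}$ of the vertices $u\in Q$ have $e\in\gamma_{v,u}$.

Fix $\lambda>0$, and put $s_k=\lambda(n/(1+k))^{d-1}$. We use $s_k\tau_e\le\psi(\tau_e)+\psi^*(s_k)$, and the fact that at most $C(1+k)^{d-1}$ edges have $k(e)=k$. The average over $u$ of the time of $\gamma_{v,u}$, divided by $n$, is at most
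\begin{align*}
\frac C{\lambda n^d}\sum_{e\subseteq Q}s_{k(e)}\tau_e
&\le\frac C\lambda\Big(H_n+n^{-d}\sum_{k=0}^{dm}(1+k)^{d-1}\psi^*(s_k)\Big)\\
&\le\frac C\lambda\Big(L+\int_0^{2d\delta}r^{d-1}\psi^*(\lambda r^{1-d})\,dr\Big).
\end{align*}
The last step holds for large $n$ because $\psi^*$ is nondecreasing. Concatenating $\gamma_{\fl{nx},u}$ and $\gamma_{\fl{ny},u}$ bounds $\ST_n(x,y)$ by twice this quantity. Take $\lambda$ large and then, using \eqref{eq:radial}, take $\delta$ small. The last statement follows from the Arzel\`a--Ascoli argument.
\end{proof}

\begin{Lemma}\label{lem:poinc}
Assume \eqref{Exp}. Cut $X$ into $K^d$ cubes $Q$ of side $1/K$. For all $n\ge K$,
\[
\sum_QK^d\iint_{Q\times Q}\ST_n(x,y)\,dx\,dy\le\frac{C(1+H_n)}K.
\]
In particular $(\{H_n\le L\})_n$ is tight for the $L^1$ distance.
\end{Lemma}

\begin{proof}
The set $\fl{nQ}$ is a lattice box with at most $3n/K$ vertices on each side. Join each pair of its vertices by changing the coordinates one after the other. Each edge is used by at most $C(n/K)^{d+1}$ of these paths, and lies in at most $C$ boxes. So the left-hand side is at most $CK^{-1}n^{-d}\sum_e\tau_e$, which proves the inequality.

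The case $K=1$ bounds $\nm{\ST_n}_{L^1}$. In general, the inequality shows that $\ST_n$ is within $C(1+L)/K$, in $L^1$, of the step function formed by its averages over the products $Q\times Q'$. Tightness follows.
\end{proof}

The next lemma shows that Lemma~\ref{lem:equi} is sharp.

\begin{Lemma}\label{lem:barrier}
Suppose that \eqref{Int} fails, and let $\zeta,\delta,\eps>0$. There is a Lipschitz function $f$ on $\R^d$ with $f(0)=0$, $f=\zeta$ outside $(-\delta,\delta)^d$, and $\int_{\R^d}W(\nabla f)\le\eps$.
\end{Lemma}

\begin{proof}
Let $\lambda>0$. By \eqref{eq:radial}, $\int_0^\delta\sup_t(\lambda t-r^{d-1}\psi(t))\,dr=\infty$. Since $\psi$ is nondecreasing, the supremum may be taken over rational $t$. By monotone convergence there is a finite set $S\ni0$ such that
\[
\int_0^\delta\max_{t\in S}\big(\lambda t-r^{d-1}\psi(t)\big)\,dr\ge\lambda\zeta.
\]
Let $t(r)$ be the smallest maximizer. Since $0\in S$, we have $r^{d-1}\psi(t(r))\le\lambda t(r)$. Also $\int_0^{\delta'}t(r)\,dr=\zeta$ for some $\delta'\le\delta$. Put $f(z)=\int_0^{\min(|z|,\delta')}t(r)\,dr$. By \eqref{eq:growth},
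\[
\int_{\R^d}W(\nabla f)\le C\int_0^{\delta'}r^{d-1}\psi(t(r))\,dr\le C\lambda\zeta.
\]
Take $\lambda$ small.
\end{proof}

\subsection{Length structure and highways}

\begin{Lemma}\label{lem:limit}
If a continuous $D$ is a uniform limit of realizations of $\ST_n$ along a subsequence, then $D\in\cD_a^*$.
\end{Lemma}

\begin{proof}
Condition (i) of Definition~\ref{def:length} is clear. For (ii), partition $X$ into $P$ boxes of diameter at most $\eps/2$, and rescale a geodesic from $\fl{nx}$ to $\fl{ny}$ by $1/n$. Starting from its first vertex, jump repeatedly to the vertex that follows its last visit to the current box, or to its endpoint if there is no such vertex. There are at most $P$ jumps.

Replace the two ends by $x$ and $y$. For large $n$ we obtain a chain with steps at most $\eps$, along which the values of $\ST_n$ add up to $\ST_n(x,y)$. So the values of $D$ add up to at most $D(x,y)+(P+1)\nm{\ST_n-D}_\infty$.
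\end{proof}

\begin{Definition}
Let $\gamma$ be a polygonal line in $X$, made of finitely many segments parallel to the axes and parametrized by arc length. It is an \emph{$\eps$-highway} for $D$ if there is a function $s$, its \emph{clock}, such that $s(0)=0$, the map $u\mapsto s(u)-au$ is nondecreasing, and
\[
\big|D(\gamma(u),\gamma(u'))-|s(u)-s(u')|\big|\le\eps\qquad\text{for all }u,u'.
\]
\end{Definition}

\begin{Lemma}\label{lem:hw}
If $D\in\cD_a^*$ and $\eps>0$, any two points of $X$ are joined by an $\eps$-highway for $D$.
\end{Lemma}

\begin{proof}
Take a chain $(z_i)$ as in Definition~\ref{def:length}, with a small parameter $\delta$. Join $z_{i-1}$ to $z_i$ by axis-parallel segments of total length $\nm{z_i-z_{i-1}}$. Along this piece let $s$ increase linearly by $D(z_{i-1},z_i)$, which is at least $a\nm{z_i-z_{i-1}}$.

Let $S_i$ be the value of $s$ at $z_i$. The triangle inequality gives $S_j-S_i-\delta\le D(z_i,z_j)\le S_j-S_i$ for $i\le j$. Since $D$ is uniformly continuous, the line is an $\eps$-highway when $\delta$ is small.
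\end{proof}

\section{Large deviation principle}\label{sec:LDP}

Let $\underline J$ and $\overline J$ be the local rates of $(\ST_n)$ for the uniform distance.

\begin{Proposition}\label{prop:local}
Let $D\in\cD$. If \eqref{Int} holds, or if $D$ is Lipschitz, then $\underline J(D)=\overline J(D)=I(D)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under \eqref{Int}, the LDP follows from Proposition~\ref{prop:local}, Lemma~\ref{lem:equi} and Lemma~\ref{lem:LD}(ii).

Suppose that \eqref{Int} fails. Apply Corollary~\ref{cor:one} to the restriction to $X$ of the function in Lemma~\ref{lem:barrier}, with $\delta=1$. This gives $\rsup(\nm{\ST_n}_\infty\ge\zeta)=0$ for every $\zeta$. If an LDP holds with rate function $J$, the bound for closed sets forces $\inf\{J(D):\nm D_\infty\ge\zeta\}=0$ for every $\zeta$. So $\{J\le1\}$ is unbounded, and $J$ is not good.
\end{proof}

\subsection{Identification of the local rates}

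We need two lemmas. The first is deterministic and is proved in Section~\ref{sec:modif}. Put $c_R=7^{R+1}$.

\begin{Lemma}\label{lem:modif}
Fix a continuous $D\in\cD$, numbers $\eps,b'>0$ and integers $R,S\ge1$. The following holds for all large $n$, with a threshold that depends only on these data and on $a$. Let $\gamma_1,\dots,\gamma_R$ be $\eps$-highways for $D$, each with at most $S$ segments. Take any weights in $[a,b']$ such that $\ST_n\ge D-\eps$. Then one can set at most $RSn$ weights to $a$ so that the new metric satisfies
\[
|\ST_n'(x,y)-D(x,y)|\le c_R\eps
\]
whenever $x$ and $y$ are the two endpoints of some $\gamma_r$.
\end{Lemma}

\begin{Lemma}\label{lem:resample}
Let $S<\infty$, let $\cA_n$ be events and let $\cU_n\subseteq\cD$ be closed sets. Suppose that, for large $n$, every configuration in $\cA_n$ can be turned into one with $\ST_n\in\cU_n$ by setting at most $Sn$ weights to $a$. Then there are $\eps_n\to0$ such that
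$\rsup(\dist(\ST_n,\cU_n)\le\eps_n)\le\rsup(\cA_n)$.
\end{Lemma}

\begin{proof}
Choose $\eta_n\to0$ with $\nu([a,a+\eta_n])\ge1/n$. For $B\subseteq E_n$ with $\#B\le Sn$, let $\cA^B_n$ be the event that $\ST_n\in\cU_n$ after the weights in $B$ are set to $a$. These $e^{O(n\log n)}$ events cover $\cA_n$, so one of them has probability at least $e^{-O(n\log n)}\Pb(\cA_n)$.

That event does not depend on the weights in $B$. Requiring them to be at most $a+\eta_n$ costs a factor at least $n^{-Sn}$, and ensures that $\dist(\ST_n,\cU_n)\le S\eta_n$. Since $d\ge2$, we have $n\log n=o(n^d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Lower bound.} Suppose that $\underline J(D)<\infty$. By \eqref{eq:H}, $D$ is a limit point of $(\{H_n\le L\})$ for some $L$. It is continuous, by Lemma~\ref{lem:equi} or by assumption. So $D\in\cD_a^*$ by Lemma~\ref{lem:limit}. Theorem~\ref{thm:one} or Corollary~\ref{cor:one} gives $\underline J(D)\ge\Iinf(D)=I^+(D)=I(D)$.

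\emph{Upper bound.} Suppose that $I(D)<t<\infty$, and let $\eps_0>0$. We claim that there is $\delta>0$ with the following property. For every $\eps>0$ there are $b'<\infty$ and events $\cA_n$ with $\rsup(\cA_n)\le t$ on which, for large $n$,
\begin{equation}\label{eq:An}
\ST_n\ge D-\eps,\qquad\max_{e\in E_n}\tau_e\le b',\qquad\sup_{\nm{x-y}\le\delta}\ST_n(x,y)\le\eps_0.
\end{equation}
The first two conditions come from Proposition~\ref{prop:UB}, applied to $F^M$ with $M$ large and $\beta=t-I(D)$. Under \eqref{Int}, intersect with $\{H_n\le L\}$, where $\rinf(H_n>L)>t$, and take $\delta$ from Lemma~\ref{lem:equi}. If $D$ is Lipschitz, the maps $F^M$ have a common Lipschitz constant. Then $b'$ does not depend on $\eps$, and $\delta=\eps_0/(2b')$ works. This proves the claim.

Decrease $\delta$ so that $D(x,y)\le\eps_0$ when $\nm{x-y}\le\delta$. Let $Z$ be a finite $\delta$-net of $X$. Put $R=(\#Z)^2$ and $\eps=\eps_0/c_R$. By Lemma~\ref{lem:hw}, join each pair of points of $Z$ by an $\eps$-highway.

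Lemma~\ref{lem:modif} turns any configuration in $\cA_n$ into one with $|\ST_n'-D|\le\eps_0$ on $Z^2$. Since $\ST'_n\le\ST_n$, the third bound in \eqref{eq:An} still holds. Hence $\nm{\ST_n'-D}_\infty\le5\eps_0$. By Lemma~\ref{lem:resample}, $\rsup(\nm{\ST_n-D}_\infty\le6\eps_0)\le t$. Let $\eps_0\to0$ and $t\downarrow I(D)$.
\end{proof}

\subsection{Choosing the edges to lower}\label{sec:modif}

We first treat a single path, without rescaling.

\begin{Lemma}\label{lem:greedy}
Consider weights $\tau_e\ge a$ on $E_n$, a pseudometric $\Delta$ on $V_n$, a lattice path $\gamma=(v_0,\dots,v_p)$, and numbers $s_0=0,s_1,\dots,s_p$ with $s_k-s_{k-1}\ge a$. Assume that
\[
\PT_n\ge\Delta-\eps,\qquad\tau_e\le\eps\ \text{ on }\gamma,\qquad
\big|\Delta(v_k,v_l)-|s_k-s_l|\big|\le\eps\ \text{ for all }k,l.
\]
Then one can set some weights of $\gamma$ to $a$ so that the new passage time satisfies
\[
\PT'\ge\Delta-6\eps\qquad\text{and}\qquad\PT'(v_0,v_p)\le\Delta(v_0,v_p)+\eps.
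\]
\end{Lemma}

\begin{proof}
Let $e_k=\{v_{k-1},v_k\}$. Let $\PT^{(k)}$ be the passage time in $V_n$ after $k$ steps of the following procedure:
\begin{center}
at step $k$, set the weight of $e_k$ to $a$ if $\PT^{(k-1)}(v_0,v_k)>s_k$, and do nothing otherwise.
\end{center}
By induction, $\PT^{(k)}(v_0,v_k)\le s_k$. It also follows that an edge whose weight is already $a$ is never selected. So each lowered edge has a unique \emph{index}, the step at which it was lowered. The final passage time $\PT'=\PT^{(p)}$ satisfies $\PT'(v_0,v_k)\le s_k$ for all $k$. This gives the second conclusion.

We claim that
\begin{equation}\label{eq:schedule}
\PT'(v_0,v_k)\ge s_k-3\eps\qquad\text{for all }k.
\end{equation}
Take a self-avoiding $\PT'$-geodesic from $v_0$ to $v_k$. If it uses no lowered edge, its time is at least $\Delta(v_0,v_k)-\eps\ge s_k-2\eps$. Otherwise let $l$ be the largest index of a lowered edge on it.

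The part of the geodesic before $e_l$ has the same time as it had just before step $l$. At that moment $v_l$ was at distance more than $s_l$ from $v_0$, and $e_l$ had weight at most $\eps$. Whichever endpoint of $e_l$ this part reaches, its time is therefore at least $s_l-\eps$.

The part after the last lowered edge starts at some $v_j$ with $j\le l$ and uses only original weights. Its time is at least $\Delta(v_j,v_k)-\eps\ge s_k-s_l-2\eps$. These two parts are disjoint, which proves \eqref{eq:schedule}.

For $k\le l$ we deduce that
\[
\PT'(v_k,v_l)\ge\PT'(v_0,v_l)-\PT'(v_0,v_k)\ge s_l-s_k-3\eps\ge\Delta(v_k,v_l)-4\eps.
\]
Finally, take any path from $v$ to $w$. If it avoids $\gamma$, its time has not changed. Otherwise let $v_k$ and $v_l$ be its first and last vertices on $\gamma$. Its new time is at least
\[
(\Delta(v,v_k)-\eps)+(\Delta(v_k,v_l)-4\eps)+(\Delta(v_l,w)-\eps)\ge\Delta(v,w)-6\eps.\qedhere
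\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modif}]
Let $\gamma$ be one of the highways and $s$ its clock. The successive values of $\fl{n\gamma(u)}$ form a lattice path $(v_0,\dots,v_p)$ with $p\le Sn$. Pick times $0=u_0\le\dots\le u_p$ at which these values are taken. Then $|k-nu_k|\le S$. Define
\[
s_k=ak+n\big(s(u_k)-au_k\big),\qquad\Delta(v,w)=nD(v/n,w/n).
\]
We have $s_k-s_{k-1}\ge a$ and $|s_k-ns(u_k)|\le aS$. Since $D$ is uniformly continuous, for large $n$ the hypotheses of Lemma~\ref{lem:greedy} hold with $2\eps n$ in place of $\eps$.

Apply that lemma to $\gamma_1,\dots,\gamma_R$ in turn, with tolerance $2\cdot6^{r-1}\eps n$ for $\gamma_r$. Later steps only lower weights, so they preserve the earlier upper bounds. The final error is at most $2\cdot6^R\eps+o(1)\le c_R\eps$.
\end{proof}

\section{Large deviation principle for the $L^1$ distance}\label{sec:L1}

The main step is the following coarse-graining statement, proved in Section~\ref{sec:coarse}.

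\begin{Proposition}\label{prop:coarse}
Assume \eqref{Exp} and $b=\infty$. Let $M\ge1$, $t,\eps>0$ and $0<\theta<1$. There are events $\mathrm{Good}_n$ with $\rinf(\mathrm{Good}_n^c)>t$ on which the following holds. For every $n$-potential $\Phi:X\to\R^M$ there is a Lipschitz map $F$ such that
\[
\nm{F-\theta\Phi}_\infty\le\eps\qquad\text{and}\qquad\cE(F)\le t+\eps.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
If \eqref{Exp} fails, then $\Ie=0$ by \eqref{eq:growth}. Proposition~\ref{prop:local} gives $\overline J(d_{c\nm\cdot})=0$ for all $c\ge a$. As in the proof of Theorem~\ref{thm:main}, any rate function then has an unbounded sublevel set.

If $b<\infty$, then $I$ is finite only at Lipschitz pseudometrics. By Theorem~\ref{thm:main} and the contraction principle, the LDP holds in $L^1$ with the good rate function $I$, extended by $\infty$. This function is lower semicontinuous, so it equals $\hat I$.

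Assume now \eqref{Exp} and $b=\infty$. Let $\underline J_1,\overline J_1$ be the local rates in $L^1$. For Lipschitz $D$ we have $\overline J_1(D)\le\overline J(D)=I(D)$. Since $\overline J_1$ is lower semicontinuous, $\overline J_1\le\hat I$. By Lemmas~\ref{lem:poinc} and~\ref{lem:LD}(ii), it remains to prove that $\hat I\le\underline J_1$.

Let $\underline J_1(D)<t<\infty$ and $0<\eps_0<1$. Choose $L$ with $\rinf(H_n>L)>t+2$. Choose $K$ such that the bound in Lemma~\ref{lem:poinc} is at most $\eps_0$ on $\{H_n\le L\}$, and denote the corresponding cubes by $Q,Q'$. Put
\[
R=K^{2d},\qquad L_0=K^{2d}(\nm D_{L^1}+7),\qquad\eps=\frac{\eps_0}{5c_R+4},\qquad\theta=1-\frac\eps{L_0+1}.
\]

\emph{Step 1: one configuration at scale $n$.} Apply Proposition~\ref{prop:coarse} with $M=K^d$. For arbitrarily large $n$, there is a configuration in $\mathrm{Good}_n\cap\{H_n\le L\}$ with $\nm{\ST_n-D}_{L^1}\le\eps_0$. Fix one, with $n$ large, and call its rescaled metric $T$. By Lemma~\ref{lem:poinc} there are grid points $x_Q\in V_n/n$ such that
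\[
\sum_Q\int_QT(x_Q,y)\,dy\le\eps_0.
\]
Let $\Phi$ be the $n$-potential whose coordinates on the grid are $\Phi_Q=T(x_Q,\cdot)$. Let $F$ be the map given by Proposition~\ref{prop:coarse}.

\emph{Step 2: configurations at scale $m\to\infty$.} By Proposition~\ref{prop:UB}, there is $b'$ such that the events
\[
\cA_m=\LD_m(d_F,\eps)\cap\big\{\max_{e\in E_m}\tau_e\le b'\big\}\cap\{H_m\le L\}
\]
satisfy $\rsup(\cA_m)\le t+2\eps$. Take a configuration in $\cA_m$. We claim that there are points $y_Q\in Q$ such that
\begin{equation}\label{eq:typical}
\sum_Q\int_Q\ST_m(y_Q,y)\,dy\le4\eps_0,\qquad K^{-d}\sum_QT(x_Q,y_Q)\le4\eps_0,
\end{equation}
and such that, in the configuration of Step~1, all edges of the cells containing the $y_Q$ have weight at most $\eps n/d$.

Indeed, choose each $y_Q$ uniformly in $Q$. By Markov's inequality, each bound in \eqref{eq:typical} fails with probability at most $1/4$. The cells to be avoided have total volume at most $C(1+L)/(\eps n)$. So the last condition fails with probability at most $1/4$, provided that $n$ was chosen large enough in terms of $K$, $L$ and $\eps$.

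For $y\in Q$ and $y'\in Q'$, the difference $|T(x_Q,y_{Q'})-T(y,y')|$ is at most $T(x_Q,y)+T(y_{Q'},x_{Q'})+T(x_{Q'},y')$. Hence
\begin{equation}\label{eq:step}
\sum_{Q,Q'}\iint_{Q\times Q'}|T(x_Q,y_{Q'})-T(y,y')|\,dy\,dy'\le6\eps_0.
\end{equation}
In particular $T(x_Q,y_{Q'})\le L_0$ for all $Q,Q'$.

\emph{Step 3: highways.} Join $x_Q$ to $y_{Q'}$ as follows. First follow a rescaled self-avoiding geodesic of the configuration of Step~1, up to $\fl{ny_{Q'}}/n$. Then use at most $d$ axis-parallel segments inside the cell of $y_{Q'}$. Take as clock the function $\Phi_Q$ on the first part, and let it grow with slope $a$ on the second part.

On the first part, the clock has slope at least $a$, and $d_\Phi$ equals its increment exactly. On the second part, $\Phi$ varies by at most $\eps$, and the clock varies by at most $ad/n\le\eps$. Along the whole line $d_\Phi\le L_0+1$, so
\[
|d_F-d_\Phi|\le2\eps+(1-\theta)(L_0+1)=3\eps.
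\]
The line is therefore a $5\eps$-highway for $d_F$, and $|d_F(x_Q,y_{Q'})-T(x_Q,y_{Q'})|\le4\eps$. It has at most $\#V_n+d$ segments, a bound that does not depend on $m$.

By Lemma~\ref{lem:modif}, for large $m$, we can set $O(m)$ weights to $a$ so that
\[
|\ST_m'(x_Q,y_{Q'})-T(x_Q,y_{Q'})|\le\eps_0\qquad\text{for all }Q,Q'.
\]
For $y\in Q$ and $y'\in Q'$,
\[
|\ST'_m(y,y')-\ST'_m(x_Q,y_{Q'})|\le\ST_m(y,y_Q)+\ST_m'(y_Q,x_Q)+\ST_m(y',y_{Q'}).
\]
By \eqref{eq:typical} and the previous bound, the right-hand side has integral at most $13\eps_0$ over $X^2$. With \eqref{eq:step}, we obtain $\nm{\ST_m'-D}_{L^1}\le21\eps_0$.

\emph{Step 4: conclusion.} Let $\cU_m$ be the set of $D'\in\cD$ such that $\nm{D'-D}_{L^1}\le21\eps_0$ and $D'(x,y)\le b'(\nm{x-y}+d/m)$ for all $x,y$. We have shown that $\ST_m'\in\cU_m$. By Lemma~\ref{lem:resample}, the events $\{\dist(\ST_m,\cU_m)\le\eps_m\}$ have upper rate at most $t+2\eps$, for some $\eps_m\to0$.

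These events are tight for the uniform distance. Their limit points are Lipschitz and lie within $21\eps_0$ of $D$ in $L^1$. By Lemma~\ref{lem:LD}(i) and Proposition~\ref{prop:local}, one such limit point satisfies $I(D')=\underline J(D')\le t+2\eps$. Letting $\eps_0\to0$ gives $\hat I(D)\le t$.
\end{proof}

\subsection{The cell problem}

Until the end of Section~\ref{sec:L1} we assume \eqref{Exp} and $b=\infty$. Then $\psi$ is finite, and $\Ie$ is finite and continuous everywhere.

\begin{Lemma}\label{lem:cell}
Fix $M\ge1$, $0<\theta<1$ and $\beta,h,L>0$. For every large $\ell$ there is a random variable $Y_\ell\ge0$, depending only on the weights in $E_\ell$, such that $\E[e^{\ell^dY_\ell}]\le e^{\beta\ell^d}$ and the following holds on $\{H_\ell\le L\}$. For every $\ell$-potential $\Phi:X\to\R^M$ there is a Lipschitz map $F$, equal to $\theta\Phi$ on $\partial X$ and with values in the convex hull of $\theta\Phi(X)$, such that
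\[
\cE(F)\le Y_\ell+\beta+2\ell^{-d}\sum_{e\in E_\ell}\psi(\tau_e)\mathbf 1_{\{\tau_e>h\}}.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: an averaging operator.} Let $\rho$ be a smooth even probability density supported in $[-1,1]^d$, and let $r(x)$ be the distance from $x$ to $\partial X$. For $0<\kappa\le(1-\theta)/d$, define
\[
\cM_\kappa G(x)=\int\rho(y)\,G(x+\kappa r(x)y)\,dy.
\]
The maps $x\mapsto x+\kappa r(x)y$ are bi-Lipschitz from $X$ into $X$, with Jacobian at least $1/2$. So $\cM_\kappa$ has norm at most $2$ on $L^1$.

We will take $F=\theta\cM_\kappa\Phi$ for a suitable $\kappa$. This map has the required boundary values and range. The chain rule gives
\[
|\partial_iF|\le\theta\,\cM_\kappa\Big(|\partial_i\Phi|+\kappa\sum_j|\partial_j\Phi|\Big).
\]
Since $\theta(1+d\kappa)\le1$ and $\Psi(0)=0$, Jensen's inequality yields $\Ie(g^F)\le\Psi_F\le\cM_\kappa\Psi_\Phi$. By \eqref{eq:jensen}, on $\{H_\ell\le L\}$ we have $\cE(F)\le2L$. Moreover, for every measurable $Z\subseteq X$,
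\begin{equation}\label{eq:smallset}
\int_Z\Ie(g^F)\le d\psi(h)\Leb(Z)+2\ell^{-d}\sum_e\psi(\tau_e)\mathbf 1_{\{\tau_e>h\}}.
\end{equation}

\emph{Step 2: potentials near a fixed map.} For $G\in L^1$ and almost every $x$, differentiating the kernel gives
\[
|\partial_i\cM_\kappa G(x)|\le C(\kappa r(x))^{-d-1}\int_{|z-x|\le\kappa r(x)}|G(z)|\,dz.
\]
So for fixed $\kappa$ and $x$, $\nabla\cM_\kappa G(x)$ depends continuously on $G\in L^1$. Also $\cM_\kappa$ preserves affine maps. By \eqref{eq:CZ}, for $G\in BV$ we thus have $\nabla\cM_\kappa G\to\nabla G$ almost everywhere as $\kappa\to0$.

Fix $G\in BV$. Since $\Ie$ is continuous and nondecreasing, we can choose $\kappa(G)$ and then $\delta(G)$ with the following property. If $\nm{\Phi-G}_{L^1}\le\delta(G)$ and $F=\theta\cM_{\kappa(G)}\Phi$, then the set $Z=\{\Ie(g^F)>\Ie(g^G)+\beta/2\}$ satisfies $d\psi(h)\Leb(Z)\le\beta/2$. With $y(G)=\min(\cE(G),2L)$, Step~1 then gives
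\begin{equation}\label{eq:nearG}
\cE(F)\le y(G)+\beta+2\ell^{-d}\sum_e\psi(\tau_e)\mathbf 1_{\{\tau_e>h\}}.
\end{equation}
By Proposition~\ref{prop:LB}, we may decrease $\delta(G)$ so that, for large $\ell$,
\[
\Pb\big(\Pot_\ell(G,\delta(G))\big)\le\exp\big(-\ell^d(y(G)-\beta/2)\big).
\]

\emph{Step 3: compactness.} Adding a constant to $\Phi$ does not change $\nabla F$, so we may assume that $\Phi$ has mean zero. On $\{H_\ell\le L\}$ we have $\sum_i\int|\partial_i\Phi|\le C(1+L)$. So $\Phi$ belongs to a subset of $BV$ that is compact in $L^1$ and does not depend on $\ell$. Cover this set by finitely many balls with centres $G_1,\dots,G_P$ and radii $\delta(G_1),\dots,\delta(G_P)$.

Let $Y_\ell$ be the largest $y(G_k)$ for which $\Pot_\ell(G_k,\delta(G_k))$ occurs, and $0$ if there is none. Then \eqref{eq:nearG} gives the bound on $\cE(F)$. For large $\ell$, $\E[e^{\ell^dY_\ell}]\le1+Pe^{\beta\ell^d/2}\le e^{\beta\ell^d}$.
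\end{proof}

\subsection{Coarse-graining}\label{sec:coarse}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Let $0<\beta<1/2$. Using \eqref{eq:mom} and \eqref{eq:H}, choose $L$ such that $\rinf(H_n>L)>t$ and, for all $\ell$,
\begin{equation}\label{eq:irregular}
\E\big[e^{(1-\beta)\ell^dH_\ell}\mathbf 1_{\{H_\ell>L\}}\big]\le e^{-\beta L\ell^d/2}(2/\beta)^{\#E_\ell}\le1.
\end{equation}

\emph{Step 1: a finite family of scales.} Fix an integer $P\ge L/\beta$ and put $h_1=1$. Given $h_k$, with $k\le P$, choose
\[
\ell_k\ge\big(1+\psi(h_k)+\log(1/\beta)\big)/\beta
\]
so large that Lemma~\ref{lem:cell} applies with $h=h_k$. Then choose $h_{k+1}>h_k$ with $\psi(h_{k+1})>L\ell_k^d$.

\emph{Step 2: the cost at one scale.} Fix $k$ and write $\ell=\ell_k$. The \emph{tiles} are the cubes $(\ell+1)j+V_\ell$, $j\in\Z^d$, contained in $V_n$. They are pairwise disjoint. For large $n$, at most $Cn^d/\ell$ edges lie in no tile or in the boundary of a tile. A tile is \emph{regular} if its own value of $H_\ell$ is at most $L$. All weights in a regular tile are smaller than $h_{k+1}$.

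Let $S_k$ be the sum of $\ell^dY_\ell$ over the regular tiles, plus the sum of $\psi(\tau_e)$ over the edges that lie in no regular tile. By Lemma~\ref{lem:cell} and \eqref{eq:irregular}, each tile contributes to $\E[e^{(1-\beta)S_k}]$ a factor at most $e^{\beta\ell^d}+1\le e^{2\beta\ell^d}$. By \eqref{eq:mom}, each edge outside the tiles contributes a factor at most $1/\beta$. Independence gives $\E[e^{(1-\beta)S_k}]\le e^{C\beta n^d}$.

Put $t'=(t+(C+1)\beta)/(1-\beta)$, with this constant $C$. For large $n$, define
\[
\mathrm{Good}_n=\{H_n\le L\}\cap\bigcap_{k\le P}\{S_k\le t'n^d\}.
\]
By Markov's inequality, $\rinf(\mathrm{Good}_n^c)>t$.

\emph{Step 3: construction of $F$.} On $\mathrm{Good}_n$, the pigeonhole principle gives $k\le P$ such that
\[
R_k:=n^{-d}\sum_{e\in E_n}\psi(\tau_e)\mathbf 1_{\{h_k<\tau_e\le h_{k+1}\}}\le L/P\le\beta.
\]
Use the tiles at scale $\ell=\ell_k$. On a regular tile with corner $v$, the map $x\mapsto\frac n\ell\Phi((v+\ell x)/n)$ is an $\ell$-potential. Define $F$ on this tile by applying Lemma~\ref{lem:cell} and scaling back. Elsewhere put $F=\theta\Phi$. The map $F$ is Lipschitz. On a regular tile $\Phi$ oscillates by at most $d\ell h_{k+1}/n$, so $\nm{F-\theta\Phi}_\infty\le\eps$ for large $n$.

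The regular tiles contribute at most $n^{-d}\sum\ell^dY_\ell+\beta+2R_k$ to $\cE(F)$. By \eqref{eq:jensen}, the rest of $X$ contributes at most $n^{-d}\sum\psi(\tau_e)$, where the sum is over the edges that lie in no regular tile or in the boundary of one. The boundary edges account for at most $C\psi(h_k)/\ell+R_k$. Altogether,
\[
\cE(F)\le n^{-d}S_k+\beta+3R_k+C\psi(h_k)/\ell\le t'+C\beta.
\]
This is at most $t+\eps$ if $\beta$ is small enough.
\end{proof}

\section{Proof of Corollary~\ref{cor:pp}}\label{sec:pp}

Write $\cA_n=\{\PT(0,\fl{nx})\ge n\zeta\}$ and $B_R=[-R,R]^d$. For an integer $R$, we identify $\Z^d\cap B_{Rn}$ with $V_{2Rn}$. A function $f$ on $B_R$ then corresponds to $F(z)=f(2Rz-(R,\dots,R))/(2R)$ on $X$, and $(2R)^d\cE(F)=\int_{B_R}W(\nabla f)$.

\paragraph{Step 1: Convexity.}
Let $p=\lambda p'+(1-\lambda)p''$ with $0<\lambda<1$ and $p'\ne p''$. Let $h$ be the continuous $1$-periodic function with $h(0)=0$, slope $1-\lambda$ on $(0,\lambda)$ and slope $-\lambda$ on $(\lambda,1)$. The functions
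\[
f_k(z)=\langle p,z\rangle+k^{-1}h\big(k\langle p'-p'',z\rangle\big)
\]
converge uniformly to $\langle p,\cdot\rangle$. Their gradients equal $p'$ or $p''$, in asymptotic proportions $\lambda$ and $1-\lambda$. Corollary~\ref{cor:one} and the lower semicontinuity of $\Iinf$ give $W(p)\le\lambda W(p')+(1-\lambda)W(p'')$.

So $W$ is convex, and hence so is $\Capa_x$. The latter vanishes at $0$ and is therefore nondecreasing. The test function $\min(\zeta,\zeta\nm\cdot/\nm x)$ shows that it is finite on $[0,b\nm x)$. It is thus continuous on $(0,b\nm x)$.

\paragraph{Step 2: Upper bound on the rate.}
Let $f$ be a test function for $\Capa_x(\zeta')$ with $\zeta'>\zeta$. Take an integer $R>\nm x+1$ such that $f$ is constant outside $B_{R-1}$. By Corollary~\ref{cor:one}, the event
\[
\big\{\PT_{B_{Rn}}(v,w)\ge n|f(v/n)-f(w/n)|-\eps n\ \text{ for all }v,w\in\Z^d\cap B_{Rn}\big\}
\]
has upper rate at most $\int W(\nabla f)$. On this event, every path from $0$ to $\fl{nx}$ has time at least $(\zeta'-2\eps)n-o(n)$. For a path that leaves $B_{Rn}$, consider the parts before its first visit and after its last visit to the boundary, where $f(\cdot/n)$ is constant. Taking $\eps$ small and then $\zeta'\downarrow\zeta$ gives $\rsup(\cA_n)\le\Capa_x(\zeta)$.

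If \eqref{Int} fails, then $\Capa_x(\zeta)=0$ by Lemma~\ref{lem:barrier}, and the proof is complete. We assume \eqref{Int} from now on.

\paragraph{Step 3: Lower bound on the rate.}
Let $t=\rinf(\cA_n)$, which is finite, and let $R>\nm x$ be an integer. On $\cA_n$ we have $\PT_{B_{Rn}}(0,\fl{nx})\ge n\zeta$. This is a closed condition on the rescaled metric, and $I$ is good. So Theorem~\ref{thm:main} provides a Sobolev pseudometric $D$ on $B_R$ with
\begin{equation}\label{eq:optD}
D(0,x)\ge\zeta\qquad\text{and}\qquad\int_{B_R}\Ie(\grad D)\le t.
\end{equation}
The function $f=\min(D(0,\cdot),\zeta)$ satisfies $f(0)=0$, $f(x)=\zeta$ and $\int_{B_R}W(\nabla f)\le t$. We must make it constant far from the origin. Let $0<\eps<\zeta$.

\emph{Case 1: $\liminf_{s\to0}s^{-d}W(s\base1)=0$.} Choose $r>\nm x$ with $(4r)^dW(\zeta\base1/r)\le\eps$, and take $R>2r$. Let $h(z)=\zeta\min(1,(|z|/r-1)_+)$. The function $\max(f,h)$ equals $\zeta$ outside $B_{2r}$, so it extends to a test function. Since $W$ is invariant under the symmetries of the lattice, $\int W(\nabla h)\le\eps$. Hence $\Capa_x(\zeta)\le t+\eps$.

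\emph{Case 2: $W(s\base1)\ge cs^d$ for some $c>0$ and all small $s>0$.} The same bound holds for large $s$, with another constant, by \eqref{eq:growth} and $\Psi(s)\ge s^d/C$. By monotonicity it holds for all $s$. Convexity and symmetry give $W(p)\ge\max_iW(p_i\base i)\ge c|p|^d$. So $\int_{B_R}|\nabla f|^d\le t/c$.

For almost every $r<R$, Morrey's inequality on the Euclidean sphere $S_r$, whose dimension is smaller than $d$, gives $(\osc_{S_r}f)^d\le Cr\int_{S_r}|\nabla f|^d$. Therefore
\[
\int_{\nm x}^R(\osc_{S_r}f)^d\,\frac{dr}r\le\frac{Ct}c.
\]
If $R$ is large, there is $r\in(\nm x,R)$ with $\osc_{S_r}f\le\eps$. Let $\pi:\R\to\R$ be continuous, constant on the interval $f(S_r)$, and of slope $1$ elsewhere. Extend $\pi\circ f$ by a constant outside $S_r$. This function increases by at least $\zeta-\eps$ from $0$ to $x$, and its energy is at most $t$. Hence $\Capa_x(\zeta-\eps)\le t$.

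In both cases, letting $\eps\to0$ gives $\Capa_x(\zeta)\le t$.

\paragraph{Step 4: Zeros.}
If $t=0$, then \eqref{eq:optD} and Theorem~\ref{thm:one} give $\zeta\le D(0,x)\le\mu(x)$. Conversely, if $0<\zeta\le\mu(x)$, then $\mu$ is a norm and $\min(\mu,\zeta)$ is a test function. Its energy is zero by Proposition~\ref{prop:zero}. \qed

\appendix
\section{Large deviation tools}

The following lemma is a form of the standard passage from local to global bounds \cite[Section~4.1]{DZ}. It applies to either distance, and $\underline J,\overline J$ denote the corresponding local rates of $(\ST_n)$. These rates are lower semicontinuous by construction.

\begin{Lemma}\label{lem:LD}\leavevmode
\begin{enumerate}[(i)]
\item If $(\cA_n)$ is tight and $\rinf(\cA_n)\le t<\infty$, then some limit point $D$ of $(\cA_n)$ satisfies $\underline J(D)\le t$.
\item If $\underline J=\overline J$ and $(\{H_n\le L\})_n$ is tight for every $L$, then $(\ST_n)$ satisfies the LDP at speed $n^d$ with the good rate function $\underline J$.
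\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Proof of (i).} A diagonal argument shows that the set of limit points is compact. If $\underline J>t$ on this set, we can cover it by finitely many open balls $U_k$ with $\rinf(\ST_n\in U_k)>t$. By tightness, for large $n$, we have $\ST_n\in\bigcup_kU_k$ on $\cA_n$. So $\rinf(\cA_n)>t$, a contradiction.

\emph{Proof of (ii).} The bound for open sets follows from the definition of $\overline J$. Given $t<\infty$, choose $L$ with $\rinf(H_n>L)>t$. If $S$ is closed and $\rinf(\ST_n\in S)\le t$, then (i) applies to $\{\ST_n\in S\}\cap\{H_n\le L\}$ and gives $\inf_S\underline J\le t$. Finally, every point of the closed set $\{\underline J\le t\}$ is a limit point of $(\{H_n\le L\})_n$. So this set is compact.
\end{proof}

\end{document}
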